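\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examples}{Examples}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\p}{\mathfrak p}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\title{Completion theorems and chromatic height in infinite loop space theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite sets and vector spaces are cocycles for their $K$-theory spectra in a strong sense: objects with an action of a finite group $G$ compute the cohomology of $BG$. We show that a symmetric monoidal groupoid with compact automorphism groups, of any categorical dimension, cannot have this property if its $K$-theory has finite chromatic height greater than one. In particular, there are no such cocycles for elliptic cohomology or the higher Morava theories, and we show that there are none for complex cobordism. At odd primes, the $E(n)$-local spectra of countable type that do have such cocycles are exactly those built from linear algebra over a finite field. The obstruction comes from finite quotients of hyperbolic groups.
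\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the range of the method that builds a cohomology theory from a category of geometric objects and their isomorphisms. Infinite loop space theory turns a permutative category $\C$ into a spectrum $K\C$, and the construction of Elmendorf and Mandell \cite{EM} carries ring, module, and algebra structures along. The basic inputs are finite sets, complex vector spaces, and vector spaces over a finite field. The first gives the sphere, of infinite chromatic height, and the other two give theories of height one. It has long been hoped that similar inputs, perhaps from higher category theory, would give the intermediate heights, beginning with elliptic cohomology. We prove that they cannot, if they are to retain two features of the basic examples.

The first feature is that automorphism groups are compact. We call a symmetric monoidal groupoid \emph{compact} if its automorphism groups are compact Lie groups. We use the same word for higher groupoids satisfying a finiteness condition (Definition~\ref{compact}). These include all higher groupoids with finite homotopy groups in finitely many degrees, and the 2-groupoid of 2-vector spaces.

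The second feature is a completion theorem. Fix a prime $p$, and let $\C^G$ be the groupoid of objects of $\C$ with an action of $G$. A map from $K\C$ to a $p$-complete spectrum $X$ induces maps
\[
K(\C^G)^\wedge_p\longrightarrow F(BG_+,X).
\]
We call $\C$ a \emph{cocycle model} for $X$ if these are isomorphisms on homotopy groups in nonnegative degrees for all finite $p$-groups $G$. For the three basic inputs, this is the content of the Segal conjecture \cite{Ca}, the Atiyah--Segal theorem \cite{AS}, and Rector's theorem \cite{Re}. In general it is the case of trivial actions in Thomason's homotopy limit problem \cite{Th1}.

We say that $X$ has \emph{height at most $n$} if it admits a map with bounded above fiber to an $L_n^f$-local spectrum. Examples are $E(n)$-local spectra and their connective covers. We say that $X$ is \emph{complex oriented} if it is a module in the homotopy category over a complex orientable ring spectrum. Sections~\ref{morava}--\ref{degree} are devoted to our main theorem.

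\begin{theorem}\label{main}
Let $X$ be a $p$-complete spectrum with a compact cocycle model, and let $n\ge2$. If $X$ is complex oriented, or has height at most $n$, then $K(n)_*X=0$.
\end{theorem}

\begin{corollary}
At no prime is there a compact cocycle model for the completion of $MU$, $BP$, $tmf$, or $TMF$, or, for $n\geq2$, of $E_n$, $BP\langle n\rangle$, $K(n)$, or the $K(n)$-local sphere.
\end{corollary}

The sphere shows that some condition on $X$ is needed. In Section~\ref{one} we determine what remains possible. The result is a converse to the theorems of Quillen and Rector on finite fields.

\begin{theorem}\label{classify}
Let $p$ be odd, and let $q$ be a prime that topologically generates $\Z_p^\times$. Let $X$ be a $p$-complete spectrum that is $E(n)$-local for some $n$ and has countable mod $p$ homotopy groups. The following are equivalent.
\begin{enumerate}
\item $X$ has a compact cocycle model.
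\item $X$ has a cocycle model that is a permutative groupoid with finite automorphism groups.
\item $X\simeq L_{K(1)}\colim_iK(A_i)$ for a sequence of finite semisimple $\F_q$-algebras $A_i$, with maps induced by finite bimodules.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} uses the completion theorem only in degree one. For Morava $E$-theory there is also an obstruction in degree zero. The character theory of Hopkins, Kuhn, and Ravenel \cite{HKR} makes $E_n^0(BG)$ look like a completed ring of representations of some higher kind. We show in Section~\ref{zero} that no compact groupoid supplies these representations.

\begin{theorem}\label{groth}
Let $n\ge2$ and let $\C$ be a compact groupoid. There is no homomorphism $\pi_0K(\C^G)\to E_n^0(BG)$, natural in the finite $p$-group $G$, whose kernel and cokernel are always uniquely $p$-divisible.
\end{theorem}

The idea behind Theorem~\ref{main} is that an element of a compact Lie group can be deformed to one of finite order. A class in $X^{-1}(BG)$ that comes from an automorphism of a $G$-object therefore extends from $BG\times S^1$ to some $BG\times BC_m$, and this makes it invisible to Morava $E$-theory. Most of the work goes into producing a visible class.

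\begin{theorem}\label{oddclass}
Let $n\ge2$, and let $X$ be a $p$-local spectrum with $K(n)_*X\ne0$ that is complex oriented or has height at most $n$. Put $N=L_{K(n)}(E_n\wedge MU\wedge X)$. Then for some finite $p$-group $G$ there is a $p$-power torsion element of $X^{-1}(BG)$ with nonzero image in $N^{-1}(BG)$.
\end{theorem}

We first use hyperbolization to construct torsion in $E_n^0(BG)$ with prescribed support. An argument with commutative $E_n$-algebras, based on the chromatic Nullstellensatz of Burklund, Schlank, and Yuan \cite{BSY}, then gives classes of odd degree with arbitrary torsion coefficients. Finally we lift these classes to $X$ by approximating $MU$ with classifying spaces of finite groups.

Some restriction on the input category is essential. Thomason \cite{Th2} showed that permutative categories realize all connective spectra, and Lenz \cite{Le} proved the equivariant and global versions. Those categories have noninvertible morphisms. So does the model for the height two spectrum $K(ku)$ proposed by Baas, Dundas, and Rognes \cite{BDR} and established in \cite{BDRR}. Ganter and Kapranov \cite{GK} found that 2-representations have characters of the kind that occur at height two; Theorem~\ref{groth} limits how far that analogy can go. The closest precursor of Theorem~\ref{oddclass} is the discovery by Kriz \cite{Kr} and Kriz and Lee \cite{KL} of finite $p$-groups, for odd $p$, with Morava $K$-theory in odd degrees. We do not use their examples, since we need control of supports. A different obstruction to extending height one geometry is Carmeli's theorem on higher $J$-homomorphisms \cite{Cm}.

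Our results have definite limits. We do not decide whether a spectrum such as $tmf^\wedge_p$ can be the completed $K$-theory of a compact groupoid for which the completion theorem fails. Nor do we exclude completion theorems that hold only in high degrees or after chromatic localization.

The plan is as follows. Section~\ref{morava} collects the facts we quote about Morava $E$-theory. Section~\ref{models} defines compact groupoids and reduces Theorem~\ref{main} to Theorem~\ref{oddclass}. Section~\ref{hyp} constructs the torsion classes, Section~\ref{transport} transports them to an arbitrary spectrum, and Section~\ref{degree} moves them to degree one. Sections~\ref{one} and~\ref{zero} prove Theorems~\ref{classify} and~\ref{groth}.

\section{Morava $E$-Theory of Finite Groups}\label{morava}

We fix $n\ge2$ and write $E=E_n$, a commutative ring spectrum with
\[
E_*=W(\F_{p^n})[[u_1,\dots,u_{n-1}]][u^{\pm1}].
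\]
We put $u_0=p$, $I_t=(u_0,\dots,u_{t-1})$, and $E^{BG}=F(BG_+,E)$. We use $u$ to place Euler classes in degree zero. The following facts are known.

\smallskip
\noindent\textbf{(E1)} An $E$-module is \emph{torsion} if each element of its homotopy is killed by a power of $I_n$. The torsion modules form the localizing subcategory generated by $E/I_n$. A nonzero torsion module has nonzero $K(n)$-homology. If $M$ is torsion and $Y$ is a $K(n)$-acyclic $E$-module, then $M\wedge_EY=0$. The fiber $\Gamma$ of $\Sph_{(p)}\to L_{n-1}^f\Sph$ is a filtered colimit of finite $p$-local spectra of type at least $n$, and $\Gamma\wedge M\simeq M$ for torsion $M$. See \cite{HSt}.

\smallskip
\noindent\textbf{(E2)} For a finite group $G$ there is a norm map $Y\wedge BG_+\to F(BG_+,Y)$, natural in $Y$. When $Y$ is $K(n)$-local it induces an equivalence $L_{K(n)}(Y\wedge BG_+)\simeq F(BG_+,Y)$ \cite{HSa}. The $E$-module $E^{BG}$ is perfect, and $E^{BG}\wedge_EM\simeq F(BG_+,M)$ for every $K(n)$-local $E$-module $M$ \cite{HSt}.

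\smallskip
\noindent\textbf{(E3)} We have $E^*(BC_m)=E^*[[c]]/[m](c)$, which is free and even. For $m=p^j$ it has the basis $1,c,\dots,c^{m^n-1}$ \cite{HKR}. The transfer of $1$ from the trivial group is $[m](c)/c$. For $m=p^j$ this is a unit multiple of $c^{m^n-1}$ modulo $I_n$.

\smallskip
\noindent\textbf{(E4)} For $0\le t<n$, let $L_t=\pi_0L_{K(t)}E=E_0[u_t^{-1}]^\wedge_{I_t}$. Stapleton \cite{St} constructs an $L_t$-algebra, which we call $D_t$, that is flat over $E_0$ and has $D_t/I_t$ faithfully flat over $L_t/I_t$. He proves that there is an isomorphism
\[
D_t\otimes_{E_0}E^*(BG)\cong\prod_{[\alpha]}D_t\otimes_{L_t}(L_{K(t)}E)^*(BZ(\alpha)).
\]
Here $[\alpha]$ runs over the conjugacy classes of homomorphisms $\alpha\colon\Z_p^{n-t}\to G$, and $Z(\alpha)$ is the centralizer of the image. If $\alpha$ factors through a finite quotient $\Lambda$, its component is computed by pulling back along $\Lambda\times Z(\alpha)\to G$ and then applying a ring map that extends localization on $E^*(BZ(\alpha))$. Note that every prime of $E_0$ containing $I_t$ but not $u_t$ lies under a prime of $D_t$.

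\smallskip
\noindent\textbf{(E5)} Every nonzero $K(n)$-local commutative ring spectrum maps to the Lubin--Tate spectrum $E(L)$ of height $n$ over some algebraically closed field $L$ \cite{BSY}.

\section{Compact Groupoids and Cocycle Models}\label{models}

In this section we define our inputs and isolate the property of them that we use.

\begin{definition}\label{compact}
A \textbf{compact groupoid} is either of the following:
\begin{enumerate}
\item[(a)] a small symmetric monoidal groupoid, enriched in spaces, whose automorphism groups are compact Lie groups;
\item[(b)] a symmetric monoidal $\infty$-groupoid, that is, an $E_\infty$ space, in which each component has finite fundamental group and only finitely many nonzero homotopy groups, all finitely generated.
\end{enumerate}
We write $|\C|$ for the classifying $E_\infty$ space and $K\C$ for the spectrum of its group completion.
\end{definition}

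For a finite group $G$, the groupoid $\C^G$ in case (a) consists of the objects with $G$-action and the spaces of equivariant isomorphisms. In case (b) it is $\Map(BG,\C)$. It is again compact. In case (a) this is because centralizers are closed subgroups. In case (b) it is because the cohomology of $G$ with finitely generated coefficients is finitely generated, and finite in positive degrees.

The $E_\infty$ map $|\C^G|\to\Map(BG,|\C|)$ induces a map $K(\C^G)\to F(BG_+,K\C)$.

\begin{definition}
A \textbf{cocycle model} for a $p$-complete spectrum $X$ consists of $\C$ and a map $K\C\to X$ such that
\[
\pi_jK(\C^G)^\wedge_p\longrightarrow X^{-j}(BG)
\]
is an isomorphism for all $j\ge0$ and all finite $p$-groups $G$.
\end{definition}

\begin{examples}
Finite sets are a cocycle model for $\Sph^\wedge_p$, and hermitian vector spaces are one for $KU^\wedge_p$. Vector spaces over a finite field $k$ of characteristic other than $p$ are one for $L_{K(1)}K(k)$. The natural numbers are one for $H\Z_p$.
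\end{examples}

\begin{lemma}\label{finiteorder}
Let $Y$ be the classifying space of a compact Lie group, or a connected space as in Definition~\ref{compact}(b). Every loop in $Y$ extends over the standard map $S^1\to BC_m$ for some $m$.
\end{lemma}

\begin{proof}
The closure of a cyclic subgroup of a compact Lie group is a compact abelian Lie group, in which the elements of finite order are dense. Thus every component of a compact Lie group contains an element of finite order. This settles the first case.

In the second case we go up the finite Postnikov tower of $Y$. The first stage causes no difficulty, since $\pi_1Y$ is finite. At stage $j\ge2$ the obstruction lies in
\[
H^{j+1}(BC_m,S^1;\pi_jY)\cong H^{j+1}(C_m;\pi_jY).
\]
The colimit of these groups over multiples of $m$ is $H^{j+1}(\widehat\Z;\pi_jY)$. This vanishes because $\widehat\Z$ has strict cohomological dimension two.
\end{proof}

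\begin{proposition}\label{invisible}
Suppose that $X$ has a compact cocycle model, and let $X\to N$ be a map of spectra to a $K(n)$-local $E$-module. For every finite $p$-group $G$, the map $X^{-1}(BG)\to N^{-1}(BG)$ vanishes on $p$-power torsion.
\end{proposition}

\begin{proof}
Write $Y=K(\C^G)$. By the group completion theorem \cite{MS}, each element of $\pi_1Y$ is represented by a loop in $|\C^G|$. By Lemma~\ref{finiteorder} it factors through a map $\Sigma^\infty BC_m\to Y$. The composite of this map to $F(BG_+,N)$ factors through $L_{K(n)}(E\wedge BC_m)$, which is even by (E2) and (E3). Hence $\pi_1Y\to N^{-1}(BG)$ is zero.

Now consider the exact sequence
\[
0\to\Ext(\Z/p^\infty,\pi_1Y)\to\pi_1Y^\wedge_p\to\Hom(\Z/p^\infty,\pi_0Y)\to0,
\]
whose middle term is $X^{-1}(BG)$. The right term is torsion-free, so the torsion lies in the left term. The quotient of the left term by the image of $\pi_1Y$ is $p$-divisible. A homotopy group of a $p$-complete spectrum has no nonzero $p$-divisible subgroup, so the left term maps to zero in $N^{-1}(BG)$.
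\end{proof}

Theorem~\ref{main} is an immediate consequence of this proposition and Theorem~\ref{oddclass}.

\section{Torsion Classes from Hyperbolic Groups}\label{hyp}

We now construct a finite group on which a certain Euler class is nonzero, although the character maps of (E4) in low heights fail to detect it. We quote two results from geometric group theory.

First, for a closed oriented smooth manifold $M$, the strict hyperbolization of Charney and Davis \cite{CD} gives a closed oriented aspherical manifold $M'$ and a map $M'\to M$ of degree one. Lafont and Ruffoni \cite[Theorem~1.2]{LR} show that the torsion-free hyperbolic group $\pi_1M'$ may be taken to be virtually compact special. Second, Wilton and Zalesskii \cite[Theorem~F]{WZ} show that in the profinite completion of a torsion-free, hyperbolic, virtually compact special group, every finitely generated pro-$p$ subgroup is free pro-$p$.

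\begin{lemma}\label{cover}
Let $V=(\Z/p)^r$ with $r\ge2$, and let $e\in H^d(BV;\F_p)$ be nonzero. There are a finite $p$-group $Q$ and a homomorphism $\pi\colon Q\to V$ such that $\pi^*e\ne0$, and such that $\pi(a)$ and $\pi(b)$ are linearly dependent whenever $a$ and $b$ commute.
\end{lemma}

\begin{proof}
Let $M$ be a product of $r$ lens spaces of dimension greater than $d$, so that $e$ is nonzero on $M$. By Poincar\'e duality $e$ remains nonzero on $M'$. With $\Pi=\pi_1M'$, we obtain a homomorphism $\Pi\to V$ under which $e$ has nonzero pullback. Consequently $e$ has nonzero pullback to every finite quotient of $\Pi$ through which this homomorphism factors.

For each such quotient, consider the finite set of commuting pairs with independent images in $V$. If all these sets were nonempty, their inverse limit would contain a commuting pair in $\widehat\Pi$. The pro-$p$ part of the closed subgroup generated by this pair would be finitely generated, abelian, and not procyclic, so it would not be free pro-$p$. Hence some finite quotient has no such pair. We take $Q$ to be a Sylow $p$-subgroup of it.
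\end{proof}

Let $P(r)=BP/(p,v_1,\dots,v_{r-1})$. This spectrum has a unital multiplication, and $\pi_*(E\wedge P(r))=(E_*/I_r)[t_1,t_2,\dots]$.

\begin{proposition}\label{torsion}
For $2\le r\le n$ there are a finite $p$-group $Q$ and a class $x\in E^0(BQ)$ such that
\begin{enumerate}
\item $x$ vanishes in the localization at every prime of $E_0$ not containing $I_r$, and
\item some $E$-module map $E^{BQ}\to E\wedge P(r)$ sends $x$ to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose one nontrivial character of $V=(\Z/p)^r$ on each of the $\delta=(p^r-1)/(p-1)$ lines of the dual group, and let $W$ be their sum. The mod $p$ Euler class $e\in H^{2\delta}(BV;\F_p)$ of $W$ is a product of nonzero linear forms in a polynomial ring, so it is nonzero. Apply Lemma~\ref{cover} to $e$, and let $x$ be the Euler class of $\pi^*W$ in $E$-theory.

We begin with (2). The map $P(r)\to H\F_p$ is an isomorphism on homotopy below degree $2p^r-2$, and $2\delta\le2p^r-2$. Hence there is a class $z\in P(r)_{2\delta}(BQ)$ whose reduction pairs to $1$ with $\pi^*e$. The $BP$ Euler class of $\pi^*W$ pairs with $z$ to give an element of $\pi_0(BP\wedge P(r))=\F_p$. This element is $1$, as we see by mapping to $H\F_p\wedge H\F_p$. Pairing with $z$, followed by multiplication by a power of $u$, is therefore the required map.

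For (1), let $t<r$ be least such that the given prime does not contain $u_t$. By (E4) it suffices to show that each component of $x$ over $D_t$ is zero. Fix $\alpha\colon\Z_p^{n-t}\to Q$.

Suppose that the image of $\alpha$ contains an element $g$ with $\pi(g)\ne0$. Every element in the image of $\Lambda\times Z(\alpha)\to Q$ commutes with $g$, so it maps into the line spanned by $\pi(g)$. Since $r\ge2$, one of our characters vanishes on that line. The pullback of $W$ then has a trivial summand, and the component is zero.

Otherwise $\pi\alpha=0$, and the component is pulled back from the Euler class of $W$ in $(L_{K(t)}E)^0(BV)$. This ring is finite and free over the regular ring $L_t$, and is \'etale over it after inverting $p$. An element is therefore zero if it vanishes at all geometric points of characteristic zero. Such a point gives a homomorphism from the dual of $V$ to the $p$-torsion $(\Z/p)^t$ of a $p$-divisible group of height $t$. Since $t<r$, this homomorphism kills one of our characters, and the Euler class vanishes at the point.
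\end{proof}

\begin{corollary}\label{oddE}
There is a finite $p$-group $G$ with $E^{\odd}(BG)\ne0$.
\end{corollary}

\begin{proof}
Take $Q$ and $x$ for $r=2$, and suppose that $E^*(BQ)$ is even. Let $R$ be the localization of $E_0$ at $\p=I_2$. It is a regular local ring of dimension two; call its residue field $\kappa$. Put $A=E^0(BQ)_\p$. By (2) the annihilator of $x$ lies in $\p$, so by (1) the class $x$ generates a nonzero submodule of $A$ of finite length. Thus $\kappa$ embeds in $A$.

Since $\Tor_2^R$ is left exact in each variable, $\Tor_2^R(A,A)\neq0$. Rigidity of $\Tor$ for finitely generated modules over regular local rings \cite{Li} gives $\Tor_1^R(A,A)\ne0$. The K\"unneth spectral sequence for $E^*(B(Q\times Q))_\p$ has only the columns $0$, $1$, and $2$. The middle one survives, and it lies in odd degree.
\end{proof}

\section{From Morava $E$-Theory to Arbitrary Spectra}\label{transport}

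A class of odd degree can disappear under a change of coefficients. The next result shows that such classes cannot all disappear at once. Its statement is additive, but its proof uses commutative algebras.

\begin{proposition}\label{oddM}
For every nonzero torsion $E$-module $M$ there is a finite group $G$ such that $M\wedge BG_+$ has nonzero homotopy in odd degree.
\end{proposition}

\begin{proof}
By Corollary~\ref{oddE}, choose a nonzero class $y\in E^1(BH)$. Regard it as a map $\Sigma^{-1}E\wedge BH_+\to E$. Let $R$ be the commutative $E$-algebra obtained from $E$ by freely adjoining a nullhomotopy of $y$. The usual filtration of this cell attachment is a sequence $E=R_0\to R_1\to\cdots$ of $E$-modules with colimit $R$ and with
\[
R_k/R_{k-1}\simeq\bigl((E\wedge BH_+)^{\wedge_Ek}\bigr)_{h\Sigma_k}\simeq E\wedge B(H\wr\Sigma_k)_+.
\]

We claim that $R$ is $K(n)$-acyclic. If not, (E5) gives a ring map $R\to E(L)$. The composite $E\to E(L)$ identifies the formal group of $E(L)$ with the pullback of that of $E$. Hence $I_n$ generates the maximal ideal of $\pi_0E(L)$. Both coefficient rings are regular local of dimension $n$, so the map between them is faithfully flat. By (E2), $y$ is then nonzero in $E(L)^1(BH)$. This is impossible, since $y$ is zero in $R^1(BH)$.

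By (E1) we have $M\wedge_ER=0$. Suppose that $M\wedge B(H\wr\Sigma_k)_+$ were even for all $k\ge0$. Then every $M\wedge_ER_k$ would be even, and the maps between them would be injective on homotopy. This would force $M=0$.
\end{proof}

Until the end of the proof of Theorem~\ref{oddclass}, $X$ is a $p$-local spectrum with $K(n)_*X\ne0$, and $N=L_{K(n)}(E\wedge MU\wedge X)$. A map $\varepsilon\colon F\to\Sph_{(p)}$, together with the units of $E$ and $MU$, gives a map $X\wedge F\to N$.

\begin{proposition}\label{spherical}
There are a finite $p$-local spectrum $F$ of type $n$ and a map $\varepsilon\colon F\to\Sph_{(p)}$ with the following property. For every sufficiently large odd $d$, there are a finite $p$-group $G$ and a class
\[
\xi\in\pi_d(X\wedge F\wedge BG_+)
\]
with nonzero image in $\pi_dL_{K(n)}(N\wedge BG_+)$.
\end{proposition}

\begin{proof}
We first find such a class with additional smash factors $E$ and $MU$, and then remove these factors in turn.

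Take $Q$ and $x$ from Proposition~\ref{torsion} with $r=n$. Put $Z_k=E^{BQ^k}$, the $k$-th smash power of $E^{BQ}$ over $E$. Define
\[
T=\colim(Z_0\to Z_1\to Z_2\to\cdots),
\]
where each map is the external product with $x$. By property (1), $T[u_t^{-1}]=0$ for all $t<n$, so $T$ is torsion. By property (2) and the multiplication of $E\wedge P(n)$, every external power of $x$ is nonzero, so $T\ne0$. Hence $T\wedge MU\wedge X$ is a torsion module with nonzero $K(n)$-homology. Proposition~\ref{oddM} gives a finite group $G_0$ and a nonzero class of odd degree
\[
\mu\in\pi_*(T\wedge MU\wedge X\wedge BG_{0+}).
\]

By (E1), $T\simeq\Gamma\wedge T$ is a filtered colimit of spectra $F\wedge Z_k$, where $F$ is finite of type at least $n$ and comes with a map $\varepsilon$ to the sphere. By (E1) and (E2), the norm $E\wedge BQ^k_+\to Z_k$ becomes an equivalence after smashing with $F$. So for some $F$ and $k$, and with $H=Q^k\times G_0$, the class $\mu$ comes from a class
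\[
\nu\in\pi_*(F\wedge Y),\qquad Y=E\wedge MU\wedge X\wedge BH_+.
\]
Since $\nu\ne0$, the type of $F$ is exactly $n$.

We claim that $\varepsilon_*\nu$ is nonzero in $\pi_*L_{K(n)}Y$. The norm gives a $K(n)$-equivalence from $Y$ to $Y'=Z_k\wedge MU\wedge X\wedge BG_{0+}$. Since $T\simeq Z_k\wedge_ET$, the class $\mu$ is the image of $\varepsilon_*\nu$ under $Y\to Y'\to Y'\wedge_ET$. By (E1), $Y'\wedge_ET\simeq(L_{K(n)}Y')\wedge_ET$. This composite therefore factors through $L_{K(n)}Y$, and the claim follows.

Next we remove $E$. Since $E$ is Landweber exact, the even ring $\pi_*(E\wedge MU)$ is flat over $MU_*$, and
\[
\pi_*(F\wedge Y)\cong\pi_*(E\wedge MU)\otimes_{MU_*}MU_*(X\wedge F\wedge BH_+).
\]
The map to $\pi_*L_{K(n)}Y$ is linear over $\pi_*(E\wedge MU)$. Hence some class $\nu'\in MU_{d_0}(X\wedge F\wedge BH_+)$, with $d_0$ odd, has nonzero image there.

Finally we remove $MU$. For every sufficiently large $l$, the class $\nu'$ lifts to $\pi_{d_0+2l}(MU(l)\wedge X\wedge F\wedge BH_+)$. Consider the maps
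\[
\colim_jB(C_{p^j}\wr\Sigma_l)_+\to B(S^1\wr\Sigma_l)_+\to BU(l)_+\to MU(l).
\]
The first is a mod $p$ homology isomorphism, and so is an equivalence after smashing with $F$. The second is stably split surjective by the Becker--Gottlieb transfer \cite{BG}, and the third by the stable splitting of $BU(l)$ \cite{MP}. Thus for some $j$ our class lifts to
\[
\pi_{d_0+2l}\bigl(X\wedge F\wedge B((C_{p^j}\wr\Sigma_l)\times H)_+\bigr).
\]
By the ordinary transfer it lifts further to a class $\xi$ on a Sylow $p$-subgroup $G$ of this product.

The stable map $BG_+\to\Sigma^{2l}MU\wedge BH_+$ just described and the multiplication of $MU$ give a map
\[
E\wedge MU\wedge X\wedge BG_+\to\Sigma^{2l}Y.
\]
It carries the image of $\xi$ to the image of $\nu'$. Applying $L_{K(n)}$ shows that $\xi$ has the required property, with $d=d_0+2l$.
\end{proof}

\section{Classes of Degree One}\label{degree}

So far we have assumed nothing about $X$ except $K(n)_*X\ne0$. The remaining hypotheses of Theorem~\ref{oddclass} serve to lower the degree.

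\begin{proof}[Proof of Theorem~\ref{oddclass}]
Call a class in $(X\wedge F)^{-d}(BG)$ \emph{detected} if its image in $N^{-d}(BG)$ is nonzero. By (E2), the norms of the classes of Proposition~\ref{spherical} are detected. Since a power of $p$ kills $F$, it suffices to find a detected class with $d=1$ on some finite $p$-group.

Suppose first that $X$ is complex oriented. Then there is a map $\CP\wedge X\to\Sigma^2X$ extending the identity on $S^2\wedge X$. From a detected class $\eta$ of degree $-d$ it produces a class in the reduced group $(X\wedge F)^{2-d}(\CP\wedge BG_+)$ that restricts to $\eta$ on $S^2\wedge BG_+$. The new class therefore has nonzero image in $N^{2-d}(\CP\times BG)$.

Since $N$ is $p$-complete, $F((\CP\times BG)_+,N)$ is the homotopy limit of the spectra $F(B(C_{p^j}\times G)_+,N)$. The maps in this tower are surjective on homotopy by (E2) and (E3), so there is no $\lim^1$ term. Hence the restriction of the new class to some $B(C_{p^j}\times G)$ is detected. We have replaced $d$ by $d-2$, and we repeat until $d=1$.

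Now suppose that $X\to X'$ has bounded above fiber and that $X'$ is $L_n^f$-local. This map is a $K(n)$-equivalence, so $X$ and $X'$ have the same $N$. Choose a $v_n$ self-map $v\colon\Sigma^{2a}F\to F$ with $a>0$ \cite{HSm}. Its cofiber has type $n+1$, so both $X'\wedge v$ and $E\wedge v$ are equivalences. The group of homotopy classes of $E$-module automorphisms of $E\wedge F$ is finite. After replacing $v$ by a power, we may therefore assume that $E\wedge v$ is multiplication by a power of $u$.

Take $\xi$ from Proposition~\ref{spherical} in a degree $d=1+2ai$, and form
\[
v^{-i}\xi\in\pi_1(X'\wedge F\wedge BG_+).
\]
Its image in $\pi_*L_{K(n)}(N\wedge BG_+)$ is a unit multiple of the image of $\xi$. Its norm $\eta\in(X'\wedge F)^{-1}(BG)$ thus has nonzero image in $N^{-1}(BG)$.

It remains to return from $X'$ to $X$. Let $\tau\colon\Sigma^\infty BC_p\to\Sph$ be the reduced transfer. Its class in $\widetilde E^0(BC_p)$ is $[p](c)/c-p$, which is part of a basis by (E3). The external product with $\tau$ is therefore injective in $N$-cohomology. Hence, for every $s$, the class
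\[
\eta\wedge\tau^{\wedge s}\colon\Sigma BG_+\wedge(BC_p)^{\wedge s}\to X'\wedge F
\]
has nonzero image in $N$-cohomology. Its source is $s$-connected, and the cofiber of $X\wedge F\to X'\wedge F$ is bounded above. For large $s$ the class lifts to $X\wedge F$, and gives a detected class in $(X\wedge F)^{-1}(B(G\times C_p^s))$.
\end{proof}

This also completes the proof of Theorem~\ref{main}. For rings the conclusion improves, and it passes to modules with no compactness assumption on them.

\begin{corollary}
Let $\mathcal R$ be a bipermutative groupoid with finite automorphism groups that is a cocycle model for $(K\mathcal R)^\wedge_p$. If $(K\mathcal R)^\wedge_p$ has finite height, then it has height at most one. In that case $K(n)_*K\mathcal D=0$ for every $n\ge2$ and every $\mathcal R$-module $\mathcal D$ in the sense of \cite{EM}.
\end{corollary}

\begin{proof}
By \cite{EM}, $X=(K\mathcal R)^\wedge_p$ is a ring spectrum and $K\mathcal D$ is a $K\mathcal R$-module. Suppose that $X\to X'$ exhibits height at most $n$, with $n\ge2$. By Theorem~\ref{main}, $X$ is $K(n)$-acyclic. A $K(n)$-acyclic ring spectrum is acyclic for the telescope $T(n)$ \cite[Lemma~2.3]{LMMT}. Thus $X'$ is $T(n)$-acyclic as well, and so it is $L_{n-1}^f$-local. Downward induction gives the first statement, and the second follows.
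\end{proof}

\section{Cocycle Models at Height One}\label{one}

In this section we prove Theorem~\ref{classify}, so $p$ is odd and $q$ is as in its statement. By Morita invariance we need only consider algebras $A$ that are finite products of finite extension fields of $\F_q$. We call $A$ \emph{admissible} if the degree of each factor divides $(p-1)p^j$ for some $j$. We write $J(A)=L_{K(1)}K(A)$.

\begin{lemma}\label{JA}
The spectra $J(A)$ have the following properties.
\begin{enumerate}
\item $J(A)$ is $K(1)$-locally dualizable, and the finite $A$-modules are a cocycle model for it.
\item $\pi_{-1}F(J(A),J(B))$ is torsion-free.
\item If $A$ and $B$ are admissible, then $[J(A),J(B)]$ is generated over $\Z_p$ by finitely many maps induced by bimodules.
\item For a finite $p$-group $G$, we have $L_{K(1)}\Sigma^\infty BG_+\simeq J(A)$ for some admissible $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
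By Quillen \cite{Qu}, $J(\F_{q^d})$ is the fiber of $\psi^{q^d}-1$ on $KU^\wedge_p$, with Frobenius acting as $\psi^q$. Its completed $KU$-homology is even, and in degree zero it is the permutation module on the finite set $\Z_p^\times/\overline{\langle q^d\rangle}$. This set is $\Z/d$ in the admissible case. Dualizability follows, and the rest of (1) is Rector's theorem \cite{Re,Th1}.

Let $Y$ and $Y'$ be $K(1)$-local, with completed $KU$-homology that is even, finitely generated, and free. Let $H$ be the module of $\Z_p$-linear maps between their degree zero homology groups. Since $L_{K(1)}\Sph$ is the fiber of $\psi^q-1$, the groups $\pi_0F(Y,Y')$ and $\pi_{-1}F(Y,Y')$ are the invariants and the coinvariants of $\psi^q$ on $H$. The coinvariants of a permutation module are torsion-free, which gives (2).

In particular such a $Y$ is determined by its homology with the action of $\psi^q$. For $BG_+$ the homology is dual to the completed representation ring. On that ring $\psi^q$ permutes the irreducible characters in orbits of sizes dividing $(p-1)|G|$. This gives (4).

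For (3), let $A$ and $B$ be fields of degrees $a$ and $b$, and let $m$ be the least common multiple of $a$ and $b$. On homology, extension of scalars to $\F_{q^m}$ is pullback of functions along $\Z/m\to\Z/a$, and Frobenius is translation. Restriction of scalars to $B$ is summation along the fibers of $\Z/m\to\Z/b$, since following it by extension of scalars gives the sum over the Galois group. The composites of these three maps are induced by bimodules, and they span the equivariant maps $\Z_p[\Z/a]\to\Z_p[\Z/b]$.
\end{proof}

\begin{lemma}\label{lazard}
Let $X$ be $K(1)$-local with countable mod $p$ homotopy groups. Suppose that every map to $X$ from a compact object of the $K(1)$-local category factors through $J(A)$ for some admissible $A$. Then $X$ satisfies Theorem~\ref{classify}(3).
\end{lemma}

\begin{proof}
Let $A$ be admissible and put $Y=J(A)$. Suppose given $g\colon Y\to X$ and $\alpha\colon F\to Y$, with $F$ compact and $g\alpha=0$. We claim that $g$ factors through a map $f\colon Y\to J(A')$ such that $A'$ is admissible, $f$ is induced by a bimodule, and $f\alpha=0$.

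Choose $k$ so that $p^k$ kills $F$, and let $Y_k$ be the fiber of $p^k\colon Y\to Y$. Then $Y_k$ is compact and $\alpha$ lifts to it. The map $Y_k\to X$ factors through the compact cofiber of this lift. By hypothesis it therefore factors as
\[
Y_k\xrightarrow{\,a\,}J(B)\xrightarrow{\,b\,}X,
\]
where $B$ is admissible and $a$ vanishes on $F$.

The obstruction to extending $a$ over $Y$ is an element of $\pi_{-1}F(Y,J(B))$ killed by $p^k$, so it is zero. We may change the extension $a'$ by any multiple of $p^k$. Since the natural numbers are dense in $\Z_p$, Lemma~\ref{JA}(3) lets us assume that $a'$ is induced by a bimodule. Now $g-ba'$ vanishes on $Y_k$, so it equals $p^kg'$ for some $g'\colon Y\to X$. The map $f=(a',p^k)\colon Y\to J(B\times A)$ proves the claim, since $g=(b,g')f$.

We now build a sequence of spectra $J(A_i)$ over $X$. There are only countably many homotopy classes of maps from suspensions of the localized mod $p$ Moore spectrum to $X$, or to any $J(A_i)$. By adding factors, we arrange that each such map to $X$ lifts to some stage. By the claim, we arrange that each such map to a stage that is null in $X$ is null at a later stage. The resulting map from the telescope to $X$ is a mod $p$ equivalence.
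\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
It is clear that (2) implies (1).

Assume (1), with model $\C$. Theorem~\ref{main} and downward induction on $n$ show that $X$ is $E(1)$-local. Being $p$-complete, it is $K(1)$-local, and $X\simeq L_{K(1)}K\C$. We check the hypothesis of Lemma~\ref{lazard}. Its factorization property passes to retracts, wedges, and filtered colimits in the $K(1)$-local category.

By the theorem of Bousfield and Kuhn \cite{Ku}, $X$ is a retract of $L_{K(1)}\Sigma^\infty_+\Omega^\infty K\C$. By the group completion theorem, $\Sigma^\infty_+\Omega^\infty K\C$ is a filtered colimit of copies of $\Sigma^\infty_+|\C|$. So it suffices to treat the suspension spectrum of one component of $|\C|$.

That component is $K(1)$-equivalent to the classifying space of a compact Lie group. Only case (b) requires comment. There we kill the torsion in $\pi_2$ and all higher homotopy groups. The fiber of this map is $K(1)$-acyclic \cite{AH}, and its target classifies an extension of a finite group by a torus.

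The classifying space of a compact Lie group is a stable retract of that of the normalizer of a maximal torus \cite{BG}. The latter is mod $p$ equivalent to the colimit of the classifying spaces of an increasing sequence of finite subgroups \cite{Fe}. Each of these is $p$-locally a stable retract of the classifying space of a Sylow subgroup, to which Lemma~\ref{JA}(4) applies. This proves (3).

Assume (3). Let $\A_i$ be the groupoid of finite $A_i$-modules, for $i\ge0$, and let $f_{ij}\colon\A_i\to\A_j$ be the composites of the given functors. The colimit of the $\A_i$ may have infinite automorphism groups, so we use instead
\[
\C=\coprod_i\A_i,\qquad x\oplus y=f_{ik}x\oplus f_{jk}y\quad(x\in\A_i,\ y\in\A_j,\ k=\max(i,j)).
\]
This is a symmetric monoidal groupoid with finite automorphism groups, and we may replace it by an equivalent permutative one. The symmetric monoidal functor $\coprod_{i\le k}\A_i\to\A_k$ has the effect on homology of inverting the idempotent class of $0\in\A_k$. It is therefore an equivalence on $K$-theory. The same argument applies to $G$-objects, so $K(\C^G)\simeq\colim_iK(\A_i^G)$.

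By Lemma~\ref{JA}(1), there are cofiber sequences
\[
K(\A_i^G)^\wedge_p\to F(BG_+,J(A_i))\to\tau_{<0}F(BG_+,J(A_i)).
\]
Take the colimit over $i$ and complete at $p$. The first term becomes $K(\C^G)^\wedge_p$. The second becomes $F(BG_+,X)$, because $BG_+$ is $K(1)$-locally dualizable. The colimit of the third terms has torsion-free $\pi_{-1}$ by Lemma~\ref{JA}(2) and (4), so its completion is still concentrated in negative degrees. Thus $\C$ is a cocycle model for $X$, which proves (2).
\end{proof}

\section{Grothendieck Groups}\label{zero}

We return to an arbitrary prime and prove Theorem~\ref{groth}. Let $\sigma$ be an automorphism of $p$-power order of a finite $p$-group $S$. For each sufficiently large power $m$ of $p$, we form $S\rtimes C_m$ with the generator acting by $\sigma$. We say that a class on $S$ \emph{extends} if it is the restriction of a class on some $S\rtimes C_m$. The classes that extend form a subgroup.

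\begin{lemma}\label{extends}
If $\C$ is compact, every $\sigma$-invariant element of $\pi_0K(\C^S)$ extends.
\end{lemma}

\begin{proof}
Call an object $a$ of $\C^S$ invariant if $\sigma^*a\cong a$. Every object is a summand of an invariant one, namely the sum of its translates. An invariant element can therefore be written $a-b$ with $b$ invariant. Then $a\oplus c\cong\sigma^*a\oplus c$ for some $c$, which we may take to be invariant. So our element is the difference of the invariant objects $a\oplus c$ and $b\oplus c$, and it suffices to extend an invariant object.

Let $m_0$ be the order of $\sigma$, and form the homotopy orbit groupoid of $C_{m_0}$ acting on $\C^S$. Its components are again of the types in Definition~\ref{compact}. An invariant object has an automorphism in this groupoid lying over the generator of $C_{m_0}$. By Lemma~\ref{finiteorder} and its proof, this automorphism can be deformed to the generator of an action of a finite cyclic group $C_m$. This is an extension of the object to $S\rtimes C_m$, and we restrict to the Sylow $p$-subgroup of $C_m$.
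\end{proof}

\begin{lemma}\label{notextends}
For some $S$ and $\sigma$, there is an invariant class in $E^0(BS)$ that does not extend.
\end{lemma}

\begin{proof}
By Corollary~\ref{oddE}, choose a finite $p$-group $G$ of least order such that $O=E^{-1}(BG)$ is nonzero. Choose a surjection $G\to C_p$ with kernel $S$, and let $c\in E^0(BG)$ be the Euler class of the corresponding character.

We claim that $c$ does not act injectively on $O$. Put $u_n=1$, and let $t\le n$ be least with $O[u_t^{-1}]\ne0$. Then a power of $I_t$ kills $O$. If $t=n$, then $c$ acts nilpotently on $O$. If $t<n$, some factor of $D_t\otimes O$ in (E4) is nonzero. That factor is also the factor at the trivial homomorphism for the group $Z(\alpha)$, so $Z(\alpha)=G$ by minimality. Thus the factor at the trivial homomorphism for $G$ is nonzero. The class $c$ acts nilpotently on it, because $c^{p^t}$ is zero modulo $I_t$ in $(L_{K(t)}E)^0(BC_p)$. The claim now follows from the flatness of $D_t$.

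Choose $0\ne b\in O$ with $cb=0$. Let $\sigma$ be conjugation by a lift to $G$ of the generator of $C_p$. The circle bundle of our character is $Y=B(S\rtimes\Z)$. By the Gysin sequence, $b$ is the image of some $a\in E^0(Y)$. Since $E^*(BS)$ is even, restriction identifies $E^0(Y)$ with $E^0(BS)^\sigma$.

Suppose that $a$ extends to $G_m=S\rtimes C_m$. For large $m$ we have $G_m\cong G\times_{C_p}C_m$. The standard character of $C_m$ defines a line bundle on $BG_m$ whose circle bundle is again $Y$; let $c_m$ be its Euler class. Under the map of pairs $(BG_m,Y)\to(BG,Y)$, the Thom class pulls back to the Thom class multiplied by $w=[m/p](c_m)/c_m$. Naturality of the Gysin sequence therefore gives $bw=0$ in $E^*(BG_m)$.

On the other hand, (E3) shows that the Leray--Hirsch theorem applies to the fibration $BC_{m/p}\to BG_m\to BG$, and that $w$ restricts to a member of a basis on the fiber. So $w$ belongs to a basis of $E^*(BG_m)$ over $E^*(BG)$. Then $b=0$, a contradiction.
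\end{proof}

\begin{proof}[Proof of Theorem~\ref{groth}]
Suppose that $\chi$ is such a homomorphism. Take $S$, $\sigma$, and $a$ from Lemma~\ref{notextends}, and let $m_0$ be the order of $\sigma$. Uniquely $p$-divisible modules have no higher $C_{m_0}$-cohomology, so the map induced by $\chi$ on invariants has $p$-divisible cokernel. Hence $a=\chi(a')+m_0a''$ with $a'$ and $a''$ invariant. The first term extends by Lemma~\ref{extends} and naturality. The second is the restriction of the transfer of $a''$ to $S\rtimes C_{m_0}$. Thus $a$ extends, contrary to its choice.
\end{proof}

\end{document}
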